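\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Analysis of Learning-Augmented Coordination Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{coordination mechanism} raises the latencies of a congestion game in order to improve its equilibria. Christodoulou, Christoforidis, Sgouritsa and Vlachos recently designed such a mechanism that uses a \emph{prediction of the demand} and a confidence parameter $\beta$. Their main result bounds its consistency and robustness in atomic and non-atomic games with polynomial latencies of degree $d$. We give a short, self-contained proof of this result, for the same mechanism and the full range of $\beta$, including the price of stability bounds that the original proof imports. In non-atomic games, a single elementary inequality yields both guarantees. It also gives more: the robustness drops from $\beta(d+1)$ to an exact value that never exceeds $d+1$.
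\end{abstract}

\section{Introduction}

Selfish use of shared resources is inefficient, and \emph{congestion games} are the standard model in which this loss is measured. The \emph{Price of Anarchy} (PoA)~\cite{KP99} compares the worst equilibrium with the social optimum, and the \emph{Price of Stability} (PoS)~\cite{ADK08} does the same for the best one.

\textbf{Coordination Mechanisms.}
A designer can try to reduce the loss by raising latencies~\cite{CKN09,CMP14}. The increase counts towards the social cost, and it must be fixed before the demand is known. Christodoulou, Christoforidis, Sgouritsa and Vlachos~\cite{source} give the designer a prediction of the demand. Their \textsc{Potential} mechanism keeps each latency $\ell_e$ up to a predicted load, and switches to a larger function $h_e$ beyond it. They bound the resulting cost for a correct prediction (\emph{consistency}) and for an arbitrary one (\emph{robustness}).

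Their proof has two independent halves. Consistency is reduced to theorems on the PoS of approximate equilibria, from~\cite{CKS11} for non-atomic games and from~\cite{CGGS19} for atomic games. Robustness is obtained, in each model, by splitting the resources according to whether they exceed their thresholds and estimating the modified potential from above and from below.

\subsection{Contributions}

We reprove the main result of~\cite{source}, that is, its Theorem~1 (non-atomic games) and its Theorem~3 (atomic games). Our proofs use no external theorem. Table~\ref{tbl} lists the bounds, in which
\begin{equation}\label{eq:mu}
\mu=\beta\left(1-\frac{d}{d+1}\left(\frac{\beta}{d+1}\right)^{1/d}\right).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Model & Consistency & Robustness in~\cite{source} & Robustness here\\
\midrule
Non-atomic (Thm.~\ref{thm:nonatomic}) & $1/\mu$ & $\beta(d+1)$ & $\beta/\mu\le d+1$ (tight)\\
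Atomic (Thm.~\ref{thm:atomic}) & $(d+1)/\beta$ & $\beta(d+1)$ & $\beta(d+1)$\\
\bottomrule
\end{tabular}
\caption{Guarantees of \textsc{Potential}. The consistency bounds are the same as in~\cite{source}.}
\label{tbl}
\end{table}

The further results of~\cite{source} on worst-case equilibria, its sharper consistency constant for affine atomic games, and its impossibility results are outside the scope of this paper.

\subsubsection{Techniques}

\textbf{Non-atomic games.}
Our main observation is that robustness needs no estimate of its own. Consistency follows by summing one inequality (Lemma~\ref{lem:tangent}) against the first-order condition for the potential of $h$. At a minimizer of the modified potential, the first-order condition has coefficients that are at most $h$. Lowering a coefficient is harmless, because the right-hand side of the inequality is nonnegative. So the same inequality proves robustness, and no potential is ever evaluated.

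\textbf{Atomic games.}
Here we keep the potential method of~\cite{source}, but we do not split the resources. Once $h$ is compared with $\ell$ (Lemma~\ref{lem:sandwich}), each guarantee is one chain of inequalities. In both models, a one-line identity (Lemma~\ref{lem:threshold}) shows that the predicted outcome minimizes the modified potential.

\subsection{Further Related Work}

\paragraph{(Approximate) Potentials.}
The mechanism is due to~\cite{source}, and so are the statement of Lemma~\ref{lem:threshold} and the atomic robustness bound. The functions $h$ and the two consistency bounds come from~\cite{CKS11} and~\cite{CGGS19}. Our consistency proofs are compact forms of the usual arguments for such bounds: a variational inequality with a per-resource estimate~\cite{Rou03,CSS04,CKS11}, and the potential method~\cite{ADK08,CGGS19}. The network in Remark~\ref{rem:tight} is the Pigou network used in~\cite{CKS11}.

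\paragraph{Discontinuous latencies.}
One-sided optimality conditions for discontinuous latencies are classical. Bernstein and Smith~\cite{BS94} use one-sided limits to define equilibria, and Correa, Schulz and Stier-Moses~\cite{CSS04} bound the cost of potential minimizers for such latencies. We use a condition of this kind to compare the modified cost with the original optimum.

\paragraph{Coordination mechanisms and taxes.}
For parallel links, \cite{parallel} gives a $1$-consistent mechanism with robustness $d+1$, and these guarantees hold for all equilibria. Theorem~\ref{thm:nonatomic} reaches the same pair of values in all non-atomic games, for potential minimizers. The non-atomic function $h$ can be viewed as the latency plus a capped marginal-cost tax. Bounded taxes are studied in~\cite{BSS11}, and the social cost inclusive of taxes in~\cite{KK04}.

\section{Model and Notation}

There is a finite set $E$ of resources. Resource $e$ has latency $\ell_e(x)=\sum_{k=0}^d a_{e,k}x^k$, where $d\ge1$ and $a_{e,k}\ge0$. A strategy is a subset of $E$. All quantities below depend only on the vector $x=(x_e)_{e\in E}$ of loads, and we write $X(r)$ for the set of load vectors that are feasible for a demand $r$.

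\paragraph{Atomic congestion games.}
A demand is a finite set of players, each with a set of strategies, and $x_e$ counts the players who use $e$. Thus $X(r)$ is a finite set of integer vectors. The potential of latencies $g=(g_e)_{e\in E}$ is $\Phi^g(x)=\sum_e\sum_{i=1}^{x_e}g_e(i)$.

\paragraph{Non-atomic congestion games.}
A demand is a finite set of commodities, each of which splits a given rate among its strategies, and $x_e$ is the total rate on $e$. Thus $X(r)$ is a convex polytope. The potential is $\Phi^g(x)=\sum_e\int_0^{x_e}g_e(t)\,dt$.

\paragraph{Learning-augmented coordination mechanisms.}
In both models, the mechanism of~\cite{source} has the following form.

\begin{definition}[\textsc{Potential}$(\beta,\bar r)$]\label{def:mech}
Let $h\ge\ell$ be the latencies specified, in terms of $\beta$, in \eqref{eq:hN} or \eqref{eq:hA} below. Given a predicted demand $\bar r$, choose a minimizer $\bar x$ of $\Phi^h$ over $X(\bar r)$, and set
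\[
\hat\ell_e(t)=\begin{cases}\ell_e(t), & t\le \bar x_e,\\ h_e(t), & t>\bar x_e.\end{cases}
\]
\end{definition}

Write $C(x)=\sum_e x_e\ell_e(x_e)$ and $\hat C(x)=\sum_e x_e\hat\ell_e(x_e)$ for the original and the modified social cost, and let $\hat\Phi=\Phi^{\hat\ell}$. Note that $\ell\le\hat\ell\le h$ and $\hat C(\bar x)=C(\bar x)$. The mechanism is
\begin{itemize}
\item \emph{$\alpha$-consistent} if $\hat C(\bar x)\le\alpha\, C(y)$ for every $\bar r$ and every $y\in X(\bar r)$;
\item \emph{$\rho$-robust} if $\hat C(x)\le\rho\, C(y)$ for all $\bar r$ and $r$, every minimizer $x$ of $\hat\Phi$ over $X(r)$, and every $y\in X(r)$.
\end{itemize}
Minimizers of $\hat\Phi$ are equilibria of the modified game.\footnote{In atomic games, a player's deviation changes $\hat\Phi$ by the change in that player's cost~\cite{Ros73}. In non-atomic games, moving flow from a used strategy $P$ to an alternative $Q$ changes $\hat\Phi$ at rate $\sum_{e\in Q\setminus P}\hat\ell_e(x_e+)-\sum_{e\in P\setminus Q}\hat\ell_e(x_e)$. Nonnegativity of this rate is the user equilibrium condition of~\cite{BS94}, which is the notion adopted in~\cite{source}.} The next lemma shows that $\bar x$ is one of them when the prediction is correct.

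\begin{lemma}\label{lem:threshold}
In both models, $\bar x$ minimizes $\hat\Phi$ over $X(\bar r)$.
\end{lemma}

\begin{proof}
The function $h_e-\hat\ell_e$ equals $h_e-\ell_e$ up to $\bar x_e$ and vanishes afterwards. Hence, with the minimum taken coordinatewise,
\[
\hat\Phi(x)=\Phi^h(x)-\Phi^{h-\ell}(\min\{x,\bar x\}).
\]
The vector $\bar x$ minimizes the first potential on the right and, since $h\ge\ell$, maximizes the second.
\end{proof}

\section{Non-atomic Congestion Games}

The result of this section contains Theorem~1 of~\cite{source}, whose robustness bound is $\beta(d+1)$.

\begin{theorem}\label{thm:nonatomic}
Let $\beta\in[1,d+1]$ and let $\mu$ be as in \eqref{eq:mu}. In non-atomic congestion games, \textsc{Potential}$(\beta,\bar r)$ satisfies
\[
\mbox{Consistency: }\frac1\mu\,;\qquad \mbox{Robustness: }\frac{\beta}{\mu}\le d+1\,.
\]
\end{theorem}

For $\beta=d+1$, the mechanism is $1$-consistent and $(d+1)$-robust, where the previous bound was $(d+1)^2$. For affine latencies, the robustness is $4/(4-\beta)$ in place of $2\beta$. Section~\ref{sec:mechN} specifies $h$ and proves the one inequality that we need, and Section~\ref{sec:proofN} deduces the theorem.

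\subsection{The \textsc{Potential} Mechanism}\label{sec:mechN}

In this model, the mechanism uses
\begin{equation}\label{eq:hN}
h_e(x)=\sum_{k=0}^d\min\{k+1,\beta\}\,a_{e,k}x^k,
\end{equation}
so $\ell_e\le h_e\le\beta\ell_e$. The constant $\mu$ enters through the formula
\begin{equation}\label{eq:min}
\mu=\min_{t\ge0}\left\{t^{d+1}+\beta(1-t)\right\}.
\end{equation}
Indeed, the function in braces is convex, its derivative vanishes at $t=(\beta/(d+1))^{1/d}\le1$, and its value there is \eqref{eq:mu}. Taking $t=1$ in \eqref{eq:min} gives $\mu\le1$, and \eqref{eq:mu} gives $\mu\ge\beta/(d+1)$.

\begin{lemma}\label{lem:tangent}
For every resource $e$ and all reals $x,y\ge0$,
\[
\mu\, x\ell_e(x)+h_e(x)(y-x)\le y\ell_e(y).
\]
\end{lemma}

\begin{proof}
By linearity we may take $\ell_e(x)=x^k$ and $h_e(x)=bx^k$, where $b=\min\{k+1,\beta\}$. By continuity we may take $x>0$. With $t=y/x$, the claim reads $\mu+b(t-1)\le t^{k+1}$.

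If $t\ge1$ or $b=k+1$, then $\mu+b(t-1)\le 1+(k+1)(t-1)\le t^{k+1}$ by Bernoulli's inequality. Otherwise $t<1$ and $b=\beta$, and \eqref{eq:min} gives $\mu+b(t-1)\le t^{d+1}\le t^{k+1}$.
\end{proof}

\subsection{Bounded-degree Polynomials}\label{sec:proofN}

\begin{proof}[Proof of Theorem~\ref{thm:nonatomic}]
\textbf{Consistency.}
Let $y\in X(\bar r)$. Since $\bar x$ minimizes $\Phi^h$ over a convex set, the derivative of $\Phi^h$ at $\bar x$ towards $y$ is nonnegative: $\sum_e h_e(\bar x_e)(y_e-\bar x_e)\ge0$. Summing Lemma~\ref{lem:tangent} over the resources gives $\mu\hat C(\bar x)=\mu C(\bar x)\le C(y)$.

\textbf{Robustness.}
Let $x$ minimize $\hat\Phi$ over $X(r)$, and let $y\in X(r)$. The one-sided derivative of $\hat\Phi$ at $x$ towards $y$ is again nonnegative:
\[
\sum_e p_e(y_e-x_e)\ge0,\qquad\text{where } p_e=\lim_{t\downarrow0}\hat\ell_e\big(x_e+t(y_e-x_e)\big).
\]
Here $p_e=h_e(x_e)$ if $\bar x_e=x_e<y_e$, and $p_e=\hat\ell_e(x_e)$ otherwise. In either case $\hat\ell_e(x_e)\le p_e\le h_e(x_e)$. For every $e$ we have
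\[
p_e\left(\frac\mu\beta\,x_e+y_e-x_e\right)\le y_e\ell_e(y_e).
\]
This is trivial if the bracket is negative. If it is not, raise $p_e$ to $h_e(x_e)$ and apply Lemma~\ref{lem:tangent}, using $h_e/\beta\le\ell_e$ in the first term. Summing over the resources gives
\[
\frac\mu\beta\,\hat C(x)\le\frac\mu\beta\sum_e p_ex_e\le C(y).\qedhere
\]
\end{proof}

\begin{remark}[Both bounds are attained]\label{rem:tight}
Route one unit of flow over two parallel links with latencies $x^d$ and $\beta$. By \eqref{eq:min}, the optimal cost is $\mu$. The functions $h$ are $\beta x^d$ and $\beta$, so $\bar x=(\bar r,0)$ for every predicted rate $\bar r\le1$. For $\bar r=1$ we get $\hat C(\bar x)=1$. For $\bar r=1/2$, the first link remains strictly cheaper at all loads below $1$. The unique minimizer of $\hat\Phi$ is then $(1,0)$, and its modified cost is $\beta$.
\end{remark}

\section{Atomic Congestion Games}

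The result of this section is Theorem~3 of~\cite{source}.

\begin{theorem}\label{thm:atomic}
Let $\beta\in\left[\frac{2(d+1)}{d+3},d+1\right]$. In atomic congestion games, \textsc{Potential}$(\beta,\bar r)$ satisfies
\[
\mbox{Consistency: }\frac{d+1}{\beta}\,;\qquad \mbox{Robustness: }\beta(d+1)\,.
\]
\end{theorem}

Since $X(r)$ is now discrete, we compare values of the potential instead of differentiating it. Section~\ref{sec:mechA} specifies $h$ and bounds it, and Section~\ref{sec:proofA} deduces the theorem.

\subsection{The \textsc{Potential} Mechanism}\label{sec:mechA}

Put $\gamma=\frac1\beta-\frac1{d+1}$. The range of $\beta$ says precisely that $0\le\gamma\le\frac12$. For $1\le k\le d$, let
\[
\theta_k=\frac{\beta(d+1)}{\beta(d+1)+(k+1)(d+1-\beta)}=\frac1{1+(k+1)\gamma},
\qquad
P_k(x)=\theta_kx^{k+1}+(1-\theta_k)x^k,
\]
and let $P_0(x)=x$. Note that $1\ge\theta_k\ge\theta_d=\beta/(d+1)$. At integer loads $x\ge1$, the mechanism uses
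\begin{equation}\label{eq:hA}
h_e(x)=\sum_{k=0}^d a_{e,k}\big(P_k(x)-P_k(x-1)\big).
\end{equation}
(In~\cite{source} each resource is split into its monomials. These share one load and one threshold, so their functions add up to \eqref{eq:hA}.) Part (b) of the next lemma includes the condition $h\ge\ell$ of Definition~\ref{def:mech}.

\begin{lemma}\label{lem:sandwich}
For every resource $e$ and every integer $x\ge1$,
\[
\textup{(a)}\quad \frac{\beta}{d+1}\,x\ell_e(x)\le\sum_{i=1}^x h_e(i)\le x\ell_e(x),
\qquad\qquad
\textup{(b)}\quad \ell_e(x)\le h_e(x)\le\beta\ell_e(x).
\]
\end{lemma}

\begin{proof}
By linearity we may take $\ell_e(x)=x^k$. For $k=0$ we have $h_e=\ell_e=1$, and both parts follow from $1\le\beta\le d+1$. Let $k\ge1$.

(a) The sum telescopes to $P_k(x)$, which lies between $\theta_kx^{k+1}$ and $x^{k+1}$.

(b) Put $A=x^k$, $B=(x-1)^k$ and $w=\frac1{k+1}+\gamma\ge\frac1\beta$. Since $wP_k(x)=\frac{x^{k+1}}{k+1}+\gamma x^k$,
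\[
w\,h_e(x)=I+\gamma(A-B),\qquad\text{where } I=\int_{x-1}^xt^k\,dt=\frac1{k+1}\sum_{j=0}^kx^j(x-1)^{k-j}.
\]
The sum shows that $I\ge\frac{A+kB}{k+1}$, and the convexity of $t^k$ shows that $I\le\frac{A+B}2$. As $\gamma\le\frac12\le\frac k{k+1}$,
\[
wA\le wA+\left(\frac k{k+1}-\gamma\right)B\le w\,h_e(x)\le\frac{A+B}2+\frac{A-B}2=A\le\beta wA.\qedhere
\]
\end{proof}

\subsection{Bounded-degree Polynomials}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
\textbf{Consistency.}
For every $y\in X(\bar r)$, Lemma~\ref{lem:sandwich}(a) and the choice of $\bar x$ give
\[
\frac\beta{d+1}\,\hat C(\bar x)=\frac\beta{d+1}\,C(\bar x)\le\Phi^h(\bar x)\le\Phi^h(y)\le C(y).
\]

\textbf{Robustness.}
Let $x$ minimize $\hat\Phi$ over $X(r)$, and let $y\in X(r)$. Then
\[
\frac{\hat C(x)}{\beta(d+1)}\le\frac{C(x)}{d+1}\le\Phi^\ell(x)\le\hat\Phi(x)\le\hat\Phi(y)\le\Phi^h(y)\le C(y).
\]
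The first step uses $\hat\ell\le h\le\beta\ell$, and the second uses $\sum_{i=1}^n i^k\ge\int_0^nt^k\,dt\ge n^{k+1}/(d+1)$. The next three use $\ell\le\hat\ell$, the choice of $x$, and $\hat\ell\le h$, in that order. The last is Lemma~\ref{lem:sandwich}(a).
\end{proof}

\end{document}
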